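\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\begin{document}

\title{\textbf{Sated extensions and products of infinite sets in weakly mixing groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
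\maketitle

\begin{abstract}
Must a set of positive two-sided density in an infinite amenable group
contain a product $B_1B_2\cdots B_k$ of $k$ infinite sets? The answer is
known to be positive when $k=2$, and for every $k$ when the group is Abelian.

We show that it is positive for all $k\leq 6$ in every countably infinite
amenable group that is virtually minimally almost periodic. Examples are the
finitary symmetric group and all infinite simple amenable groups that are
finitely generated or locally finite. The proof adapts Austin's sated
extensions to the problem of exchanging the order of several limits inside a
non-commutative product. The question for general groups and general $k$ is
left open.
\end{abstract}

\parskip 0pt
\tableofcontents
\parskip 7pt

\section{Introduction}

Let $G$ be a countably infinite amenable group. A subset $A\subseteq G$ has
\textbf{positive two-sided density} if
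\[\limsup_{N\to\infty}\frac{|A\cap\Phi_N|}{|\Phi_N|}>0\]
for some sequence $(\Phi_N)_N$ that is both left and right F\o lner. This
paper concerns the following problem.

\begin{ques}\label{q:main}
Does every set of positive two-sided density contain $B_1B_2\cdots B_k$ for
some infinite sets $B_1,\ldots,B_k\subseteq G$?
\end{ques}

For $G=\mathbb{Z}$ and $k=2$ this is the sumset conjecture of Erd\H{o}s.
Moreira, Richter and Robertson~\cite{MRR} proved it, together with the case
$k=2$ for every amenable group, and Host~\cite{Hos19} found a shorter ergodic
proof. Kra, Moreira, Richter and Robertson then treated all $k$ in the
integers~\cite{KMRR1}, and asked about $k=3$ in amenable
groups~\cite[Question 5.19]{KMRR2}. Very recently Li and Su~\cite{LiSu} and
Ackelsberg, Jamneshan and Shalom~\cite{AJS} independently treated all $k$ in
all countable Abelian groups. Question~\ref{q:main} is posed in the form above
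in the introduction to~\cite{AJS}.

Without commutativity a new difficulty appears. Suppose that finitely many
elements of $B_2$ have been chosen and that we wish to add an element $s$ to
$B_1$. To leave room for the later factors, the sets $(sb)^{-1}A$ for
$b\in B_2$ must have a large intersection. This is a multiple recurrence
problem for the conjugates $b^{-1}sb$, which need not commute. The difficulty
arises for any two factors that are separated by a third. Once $k\geq4$ there
are interlocking pairs of this kind, such as $B_1,B_3$ and $B_2,B_4$, and each
pair must be controlled while the other is still being chosen.

We overcome this for a class of groups at the opposite extreme from the
Abelian ones. A group is \textbf{minimally almost periodic} if all its
finite-dimensional unitary representations are trivial. Every ergodic action
of such a group is weakly mixing, so these groups are also called weakly
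mixing.

\begin{thm}[Products of six infinite sets]\label{thm:main}
Let $G$ be a countably infinite amenable group that has a minimally almost
periodic subgroup of finite index. Then every subset of $G$ of positive
two-sided density contains $B_1B_2B_3B_4B_5B_6$ for some infinite sets
$B_1,\ldots,B_6\subseteq G$.
\end{thm}

Merging factors gives every $k\leq6$. Infinite simple groups that are finitely
generated or locally finite are minimally almost periodic, by the theorems of
Mal'cev and of Jordan and Schur respectively. So the theorem applies to the
finitary alternating and symmetric groups, to
$\mathrm{PSL}_d(\overline{\mathbb{F}}_p)$ for $d\geq2$, to Hall's universal
group, and to the simple amenable groups of Juschenko and Monod~\cite{JM}.

Theorem~\ref{thm:main} falls short of a full answer to
Question~\ref{q:main}, since it restricts both $G$ and $k$. As far as we know,
it is the first result with four or more factors for any of the groups just
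listed. The closest earlier results for these groups are those of Bergelson
and Furstenberg~\cite{BF} and of Bergelson, Christopherson, Robertson and
Zorin-Kranich~\cite{BCRZ}, who found finite products sets and two-sided finite
products sets inside dense sets. In those patterns each new element is attached
at an end of the earlier products. Here it must also be inserted in the middle.

The proof has two parts. We first define a random object that records the
limits of $1_A(g_1\cdots g_n)$ as the variables are sent to infinity in all
possible orders. It is a non-commutative, measure-valued version of the
Erd\H{o}s cubes of~\cite{KMRR1}. We show that if all $n!$ limits equal $1$ with
positive probability, then $A$ contains a product of $2n$ infinite sets. We
then construct such an object for $n=3$.

The second part rests on the main idea of Austin's paper~\cite{Aus1}. Instead
of describing the factor that controls an average in a given system, one
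enlarges the system until no further enlargement reveals any new correlation.
In such a `sated' extension the controlling factor is a join of simple ones.
Austin used this for nonconventional ergodic averages, and carried it over to
amenable groups in~\cite{Aus2}. We apply it to a factor of a system rather than
to the whole system. It turns the probabilities attached to different orders of
limits into conditional expectations of a single function, and these are
automatically positive together. The relative square used in
Corollary~\ref{cor:unif} is the one behind Host's magic
extensions~\cite{Hos09}.

\section{Background and preliminary results}\label{sec:background}

Except in the deduction of Theorem~\ref{thm:main} in
Subsection~\ref{subs:cubes}, $G$ is a countably infinite, amenable, minimally
almost periodic group with identity $e$. We fix a two-sided invariant mean $m$
on $G$, and write $\sfM_s$ for the mean of a bounded function of $s\in G$.
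Finite sets have mean zero. All functions are real-valued.

\subsection{Systems and weak mixing}

A \textbf{system} is a standard Borel probability space with a left action $L$
and a right action $R$ of $G$ that commute and preserve the measure. An
\textbf{extension} is a measure-preserving map that intertwines both actions.
We write $\I_L$ and $\I_R$ for the $\sigma$-algebras of invariant sets.

We will often use the fact that if $f\geq0$, then any conditional expectation
of $f$ is strictly positive almost everywhere on $\{f>0\}$. The hypothesis on
$G$ enters only through the next lemma, which is a standard form of relative
weak mixing.

\begin{lem}\label{lem:wm}
Let $T$ be a left or right probability-preserving action of $G$ on a standard
Borel space $(Z,\nu)$, with invariant $\sigma$-algebra $\I$. Let
$f,g\in L^\infty(\nu)$, and let $(w_s)_{s\in G}$ be uniformly bounded
$\I$-measurable functions. Then
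\[\sfM_s\int(f\circ T^s)\,g\,w_s\,\d\nu
=\sfM_s\int\sfE(f\,|\,\I)\,\sfE(g\,|\,\I)\,w_s\,\d\nu.\]
\end{lem}

\textbf{Proof}\quad We may assume that $\sfE(f\,|\,\I)=0$. Almost every ergodic
component of $\nu$ is weakly mixing, so the invariant sets of the relative
square $\nu\otimes_\I\nu$ are just those lifted from $\I$. The mean ergodic
theorem for this square, in its weak form for an invariant mean, gives
\[\sfM_s\big\|\sfE\big((f\circ T^s)g\,\big|\,\I\big)\big\|_2^2
=\int\sfE(f\,|\,\I)^2\,\sfE(g\,|\,\I)^2\,\d\nu=0.\]
The Cauchy--Schwarz inequality completes the proof. \qed

\subsection{Generic values}

Let $z$ be a random point of a standard Borel space $Z$ with law $\nu$, let $Q$
be a compact metric space, and let $\phi^s:Z\to Q$ be a measurable map for each
$s\in G$. Sending $\psi\in C(Q)$ to the weak mean of the functions
$\psi\circ\phi^s$ defines a positive unital operator $C(Q)\to L^\infty(\nu)$,
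and hence a probability kernel from $Z$ to $Q$. So there is a unique joint law
$\bbP$ for $z$ and a random point $\kappa\in Q$ such that
\begin{equation}\label{eq:generic}
\int V(z)\psi(\kappa)\,\d\bbP=\sfM_s\int V\cdot(\psi\circ\phi^s)\,\d\nu
\qquad\forall V\in L^\infty(\nu),\ \psi\in C(Q).
\end{equation}
When $(z,\kappa)$ has this law, we call $\kappa$ a \textbf{generic value of
$\phi$ over $z$}. If $Z$ is also compact, then uniform approximation allows
$\psi$ to be a continuous function of both $z$ and $\kappa$.

A continuous image of a generic value is a generic value of the composed maps.
Two further properties follow directly from~(\ref{eq:generic}).
\begin{itemize}
\item[(G1)] Suppose that every $\phi^s$ depends only on some function $z_0$ of
$z$. Then $\kappa$ is a generic value over $z$ if and only if it is a generic
value over $z_0$ and is conditionally independent of $z$ given $z_0$.
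\item[(G2)] Suppose that $\alpha$ preserves $\nu$, that $\beta:Q\to Q$ is
continuous, and that for some $g,g'\in G$ we have
$\beta\circ\phi^s=\phi^{gsg'}\circ\alpha$ for all $s$. Then the law of
$(z,\kappa)$ is invariant under $\alpha\times\beta$.
\end{itemize}

\section{Sated extensions of a factor}\label{sec:sated}

Fix an extension of systems $\bfT\to\bfX$ and a bounded function $f$ on $\bfT$.
Given another extension $\bfH\to\bfX$, let
\[\bfT_\bfH:=\bfT\times_\bfX\bfH\]
be the relatively independent product, and let $\calH$ be the $\sigma$-algebra
of its second coordinate. We use the same letter for a function and for its
lifts. On $\bfT_\bfH$ define
\[K^L_\bfH:=\sfE(f\,|\,\I_L\vee\calH)\qquad\hbox{and}\qquad
K^R_\bfH:=\sfE(f\,|\,\I_R\vee\calH).\]
A further extension $\bfH'\to\bfH$ induces an extension
$\bfT_{\bfH'}\to\bfT_\bfH$, and can only enlarge these two $\sigma$-algebras.

\begin{dfn}[Sated extension]
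The extension $\bfH\to\bfX$ is \textbf{sated for $f$} if
$K^L_{\bfH'}=K^L_\bfH$ and $K^R_{\bfH'}=K^R_\bfH$ for every extension
$\bfH'\to\bfH$.
\end{dfn}

This is a relative version of the notion in~\cite[Subsection 3.1]{Aus1}, and
existence is proved by the same method of maximizing an energy.

\begin{prop}[Sated extensions exist]\label{prop:sated}
Some extension of $\bfX$ is sated for $f$.
\end{prop}

\textbf{Proof}\quad The energy $\|K^L_\bfH\|_2^2+\|K^R_\bfH\|_2^2$ is at most
$2\|f\|_2^2$, and neither term decreases when $\bfH$ is extended. Choose
extensions $\bfH_1,\bfH_2,\ldots$ of $\bfX$ whose energies tend to the
supremum, and let $\bfH$ be their relatively independent product over $\bfX$.
It extends every $\bfH_i$, so it attains the supremum. No further extension can
therefore increase either term. Two projections of $f$ onto nested subspaces
are equal if they have the same norm, so $\bfH$ is sated. \qed

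The following consequence is the one that we need. Note that the functions
$W_s$ in it may vary with $s$ in a completely arbitrary way.

\begin{cor}\label{cor:unif}
Let $\bfH$ be sated for $f$, and let $T$ be either $L$ or $R$. Let $V$, $w_s$
and $W_s$ be uniformly bounded functions on $\bfT_\bfH$, where each $w_s$ is
$T$-invariant and each $W_s$ is $\calH$-measurable. Then
\[\sfM_s\int(f\circ T^s)\,Vw_sW_s=\sfM_s\int(K^T_\bfH\circ T^s)\,Vw_sW_s.\]
\end{cor}

\textbf{Proof}\quad Let $F:=f-K^T_\bfH$. We test satedness against the
extension $\bfH':=\bfT_\bfH\to\bfH$. The system $\bfT_{\bfH'}$ is the relative
square $\bfT_\bfH\times_\bfH\bfT_\bfH$, with $\bfH'$ as its second coordinate.
By satedness, $F\otimes1$ is orthogonal to the product of any bounded
$T$-invariant function on this square with any bounded function of the second
coordinate. Taking the latter to be $1\otimes F$, we obtain
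$\sfE(F\otimes F\,|\,\I_T)=0$.

Assuming that $|W_s|\leq1$, the Cauchy--Schwarz inequality gives
\begin{align*}
\Big|\int(F\circ T^s)Vw_sW_s\Big|^2
&\leq\big\|\sfE\big((F\circ T^s)Vw_s\,\big|\,\calH\big)\big\|_2^2\\
&=\int\big((F\otimes F)\circ T^s\big)(V\otimes V)(w_s\otimes w_s),
\end{align*}
where the last integral is over the relative square. Its mean over $s$ is zero
by Lemma~\ref{lem:wm}. \qed

\section{An application to product sets}

\subsection{Random cubes}\label{subs:cubes}

Fix $A\subseteq G$ with $\delta:=m(A)>0$, and fix $n\geq1$. A \textbf{word} is
a sequence of distinct elements of $\{1,\ldots,n\}$, possibly empty. If $j$
does not occur in the word $\tau$, then $j\tau$ is obtained by placing $j$ in
front of it.

Suppose that the letters of $\tau$, listed in increasing order, are
$i_1<\cdots<i_r$. An \textbf{array} for $\tau$ is a function
$y_\tau:G^{r+1}\to\{0,1\}$. We always take $y_\emptyset:=1_A$. One should think
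of $y_\tau(f_0,\ldots,f_r)$ as an iterated limit of
\[1_A(f_0\,g_{i_1}\,f_1\,g_{i_2}\cdots g_{i_r}\,f_r)\]
in the variables $g_i$. The word $\tau$ records the order of the limits, with
the outermost limit first. We write $\bfe$ for a tuple $(e,\ldots,e)$.

Two kinds of operation on arrays will be needed.
\begin{itemize}
\item \emph{Translating a letter.} If $j=i_p$, then $L_j^gy_\tau$ is obtained
by substituting $f_{p-1}g$ for $f_{p-1}$, and $R_j^gy_\tau$ by substituting
$gf_p$ for $f_p$. If $j$ does not occur in $\tau$, then both fix $y_\tau$. This
defines $n$ left actions $L_j$ and $n$ right actions $R_j$, which all commute.
\item \emph{Inserting a letter.} If $j$ does not occur in $\tau$, and exactly
$p$ letters of $\tau$ are less than $j$, then
\[(\iota_j^sy_\tau)(f_0,\ldots,f_{r+1})
:=y_\tau(f_0,\ldots,f_{p-1},\,f_psf_{p+1},\,f_{p+2},\ldots,f_{r+1}).\]
This is an array for $j\tau$.
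\end{itemize}
These operations satisfy
\begin{equation}\label{eq:equiv}
L_j^g\iota_j^s=\iota_j^{gs},\qquad R_j^g\iota_j^s=\iota_j^{sg},
\qquad \iota_j^s\hbox{ commutes with }L_i^g\hbox{ and }R_i^g\hbox{ for }i\neq j.
\end{equation}

\begin{dfn}[Random cube]\label{dfn:cube}
A \textbf{random cube} of dimension $n$ for $A$ is a random family
$y=(y_\tau)_\tau$ of arrays, one for each word, such that:
\begin{itemize}
\item[(i)] its law is invariant under every $L_j$ and every $R_j$;
\item[(ii)] for each $j$, the family $(y_{j\tau})_{\tau\not\ni j}$ is a generic
value of $(\iota_j^sy_\tau)_{\tau\not\ni j}$ over $(y_\tau)_{\tau\not\ni j}$.
\end{itemize}
It is \textbf{positive} if the event
\[E:=\{y_\sigma(\bfe)=1\hbox{ for all }n!\hbox{ words }\sigma\hbox{ of length }n\}\]
has positive probability.
\end{dfn}

\begin{prop}[Each letter yields two infinite sets]\label{prop:double}
If $A$ has a positive random cube of dimension $n$, then
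$A\supseteq B_1B_2\cdots B_{2n}$ for some infinite sets $B_1,\ldots,B_{2n}$.
\end{prop}

\begin{prop}[Three letters]\label{prop:three}
If $m(A)>0$, then $A$ has a positive random cube of dimension $3$.
\end{prop}

\textbf{Proof of Theorem~\ref{thm:main} from Propositions~\ref{prop:double}
and~\ref{prop:three}}\quad Let $G$ be as in the theorem, and let $N\leq G$ be
minimally almost periodic and of finite index. A suitable ultralimit of
averages over the sets $\Phi_N$ is a two-sided invariant mean $m$ on $G$ with
$m(A)>0$. Choose a coset $Nt$ with $m(A\cap Nt)>0$. The normalized restriction
of $m$ to $N$ is a two-sided invariant mean on $N$, and it gives positive mass
to $At^{-1}\cap N$. By the two propositions, this set contains a product
$B_1\cdots B_6$ of infinite sets. Now replace $B_6$ with $B_6t$. \qed

\subsection{From a cube to a product set}

\textbf{Proof of Proposition~\ref{prop:double}}\quad Introduce symbols
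$\bfg_1,\ldots,\bfg_n$. Given a word $\tau$, consider formal products
$x_1x_2\cdots x_n$ in which $x_i\in G\bfg_iG$ when $i$ occurs in $\tau$, and
$x_i\in G$ otherwise. Multiplying out the group elements before, between and
after the symbols gives a tuple $(f_0,\ldots,f_r)$. We write
$y_\tau[x_1\cdots x_n]$ for the value of $y_\tau$ at that tuple.

Given finite sets $B_1,\ldots,B_{2n}\subseteq G$, put
\[C_i:=B_{2i-1}\cup B_{2i}\cup B_{2i-1}B_{2i},\qquad
D_i:=\{\bfg_i\}\cup B_{2i-1}\bfg_i\cup\bfg_iB_{2i}.\]
Let $U$ be the event that $y_\tau[x_1\cdots x_n]=1$ for every word $\tau$ and
every choice of $x_i\in D_i$ for $i\in\tau$ and $x_i\in C_i$ for $i\notin\tau$.
Call the tuple of sets \textbf{viable} if $\bbP(U)>0$.

When all the sets are empty we have $U=E$, so that tuple is viable. For any
viable tuple, the conditions with $\tau=\emptyset$ give
$B_1\cdots B_{2n}\subseteq A$. It therefore suffices to show that any one set
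in a viable tuple can be enlarged by a new element without losing viability.
Enlarging the sets in rotation then gives the result.

Suppose that we add $s$ to $B_{2j-1}$. The new conditions are of two kinds.
\begin{itemize}
\item If $j\in\tau$, they have $x_j=s\bfg_j$. They all hold when $L_j^sy\in U$.
\item If $j\notin\tau$, they have $x_j=sv$ with $v\in\{e\}\cup B_{2j}$, and
\[y_\tau[\cdots sv\cdots]=(\iota_j^sy_\tau)[\cdots\bfg_jv\cdots].\]
Let $O$ be the clopen set of families of arrays, indexed by the words $j\tau$,
that satisfy the conditions which $U$ imposes on those words. Let $w_s$ be the
indicator function of the event $\{(\iota_j^sy_\tau)_{\tau\not\ni j}\in O\}$.
The conditions of this second kind all hold when $w_s=1$.
\end{itemize}
So the enlarged tuple is viable whenever
$\int1_U(1_U\circ L_j^s)w_s\,\d\bbP>0$.

The function $w_s$ depends only on the arrays $y_\tau$ with $j\notin\tau$, so
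it is $L_j$-invariant. By property (ii), the weak mean of the functions $w_s$ is
\[\bar w:=\bbP\big((y_{j\tau})_{\tau\not\ni j}\in O\ \big|\ (y_\tau)_{\tau\not\ni j}\big).\]
Since $U$ is contained in the event on the right, $\bar w>0$ almost everywhere
on $U$. Lemma~\ref{lem:wm} now gives
\[\sfM_s\int1_U(1_U\circ L_j^s)\,w_s\,\d\bbP
=\int\sfE(1_U\,|\,\I_{L_j})^2\,\bar w\,\d\bbP>0.\]
Hence the set of suitable $s$ has positive mean. It is therefore infinite, and
contains an element outside $B_{2j-1}$.

To add $s$ to $B_{2j}$, use $R_j$ in place of $L_j$. The new conditions then
have $x_j=\bfg_js$, or $x_j=us$ with $u\in\{e\}\cup B_{2j-1}$, and the argument
is otherwise unchanged. \qed

\subsection{Cubes of dimensions one and two}\label{subs:two}

Let $X:=\{0,1\}^{G^2}$, and let $\mu$ be the law of a generic value of
$\iota_1^s1_A$ over the one-point space. By (G2) and~(\ref{eq:equiv}), this
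defines a system $\bfX=(X,\mu,L,R)$. The function $a(x):=x(e,e)$ has integral
$\delta$.

Now let $y_1$ and $y_2$ be independent with law $\mu$. Given these, choose
$y_{12}$ and $y_{21}$ conditionally independently, in such a way that
\begin{itemize}
\item $(y_1,y_{12})$ is a generic value of $(\iota_1^s1_A,\iota_1^sy_2)$ over $y_2$;
\item $(y_2,y_{21})$ is a generic value of $(\iota_2^s1_A,\iota_2^sy_1)$ over $y_1$.
\end{itemize}
This is possible because, in each of these generic values, the first coordinate
has law $\mu$ and is independent of the base point. The resulting law is
invariant by (G2), so it is a random cube.

We have $(\iota_1^sy_2)(\bfe)=a(L^sy_2)$ and $(\iota_2^sy_1)(\bfe)=a(R^sy_1)$.
By Lemma~\ref{lem:wm} with scalar weights, the conditional probabilities of
$\{y_{12}(\bfe)=1\}$ and $\{y_{21}(\bfe)=1\}$ given $(y_1,y_2)$ are therefore
$\sfE(a\,|\,\I_L)(y_2)$ and $\sfE(a\,|\,\I_R)(y_1)$. Hence
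\begin{equation}\label{eq:two}
\Gamma:=\{y_{12}(\bfe)=y_{21}(\bfe)=1\}\quad\hbox{has probability }\delta^2.
\end{equation}
Together with Proposition~\ref{prop:double}, this already gives four infinite
sets.

Let $\bfT$ be this random cube, regarded as a system under the actions $L_2$
and $R_2$. It extends $\bfX$ through the coordinate $y_2$. By
Proposition~\ref{prop:sated} we may fix an extension $\pi:\bfH\to\bfX$ that is
sated for $f:=1_\Gamma$. Passing to a topological model, we assume that its
underlying space $H$ is compact and metrizable, and that $L$, $R$ and $\pi$ are
continuous.

We write a point of $\bfT_\bfH$ as $(x,h,p,q)$, where $x=y_1$, $\pi(h)=y_2$,
$p=y_{12}$ and $q=y_{21}$. The coordinate $x$ is fixed by both $L$ and $R$. We
also abbreviate
\[K:=\sfE(1_\Gamma\,|\,\I_L\vee\calH),\qquad K':=\sfE(1_\Gamma\,|\,\I_R\vee\calH).\]

\subsection{A cube of dimension three}

We now construct the cube for Proposition~\ref{prop:three}. There are three
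stages, one for each length of word. Along the way the letters $2$ and $3$ are
lifted from $\bfX$ to $\bfH$.

\quad\textbf{Stage 1}\quad Let $y_1\in X$ and $h_2,h_3\in H$ be independent,
with the laws of $\bfX$, $\bfH$ and $\bfH$. Put $y_2:=\pi(h_2)$ and
$y_3:=\pi(h_3)$.

\quad\textbf{Stage 2}\quad Define
\begin{align*}
\phi_1^s(h_2,h_3)&:=\big(\iota_1^s1_A,\ \iota_1^sy_2,\ \iota_1^sy_3\big),\\
\phi_2^s(y_1,h_3)&:=\big(\iota_2^s1_A,\ \iota_2^sy_1,\ (L^{sf}h_3)_{f\in G}\big),\\
\phi_3^s(y_1,h_2)&:=\big(\iota_3^s1_A,\ \iota_3^sy_1,\ (R^{fs}h_2)_{f\in G}\big).
\end{align*}
Given Stage 1, choose the three pairs
\[Y_1=(y_{12},y_{13}),\qquad Y_2=(y_{21},h_{23}),\qquad Y_3=(y_{31},h_{32})\]
conditionally independently, so that $(y_j,Y_j)$ is a generic value of $\phi_j$
over the two arguments of $\phi_j$. For $j=2,3$, the conditional law of $Y_j$
is taken to depend on $h_j$ only through $y_j$. Here $h_{23},h_{32}\in H^G$,
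and we set
\[y_{23}(f_0,f_1,f_2):=\pi(h_{23}(f_1))(f_0,f_2),\qquad
y_{32}(f_0,f_1,f_2):=\pi(h_{32}(f_1))(f_0,f_2).\]
These continuous maps send the last coordinates of $\phi_2^s$ and $\phi_3^s$ to
$\iota_2^sy_3$ and $\iota_3^sy_2$ respectively.

Let $Z_j$ list all the variables chosen so far whose indices omit $j$:
\[Z_1=(h_2,h_3,h_{23},h_{32}),\quad Z_2=(y_1,h_3,y_{13},y_{31}),\quad
Z_3=(y_1,h_2,y_{12},y_{21}).\]
Each $Z_j$ consists of the two arguments of $\phi_j$, together with one entry
from each $Y_i$ with $i\neq j$. Such an entry is, jointly with $y_i$, a generic
value of maps that do not involve the Stage 1 variable with index $j$. By (G1),
its conditional law given Stage 1 does not depend on that variable. Two
consequences follow.
\begin{itemize}
\item $Z_j$ and $(y_j,Y_j)$ are conditionally independent given the arguments
of $\phi_j$. By (G1) again, $(y_j,Y_j)$ is a generic value of $\phi_j$ over the
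whole of $Z_j$.
\item Both $Z_2$ and $Z_3$ have the law of $\bfT_\bfH$.
\end{itemize}

\quad\textbf{Stage 3}\quad For each $j$, let $\tau,\tau'$ be the two words of
length two that omit $j$. Their arrays are functions of $Z_j$. Choose
$(y_{j\tau},y_{j\tau'})$, with a conditional law depending only on
$(Z_j,y_j,Y_j)$, so that
\[(y_j,Y_j,y_{j\tau},y_{j\tau'})\hbox{ is a generic value of }
(\phi_j^s,\iota_j^sy_\tau,\iota_j^sy_{\tau'})\hbox{ over }Z_j.\]
The first consequence above makes this possible. The three choices are made
conditionally independently given the $\sigma$-algebra $\D$ generated by
Stages 1 and 2.

Property (ii) of Definition~\ref{dfn:cube} holds by construction. For property
(i), we extend the six actions to the auxiliary variables. For $j=2,3$, the
actions $L_j$ and $R_j$ move $h_j$ by $L$ and $R$. On both $h_{23}$ and
$h_{32}$, the actions $L_2$ and $R_3$ apply $L$ and $R$ to every entry, while
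$R_2^g$ and $L_3^g$ replace the argument $f$ with $gf$ and $fg$ respectively.
All remaining actions on these variables are trivial. The maps $\phi_j^s$ then
satisfy the analogue of~(\ref{eq:equiv}). By (G2), each stage glues invariant
laws relatively independently over invariant factors, so the final law is
invariant. Thus $y$ is a random cube.

\textbf{Proof of Proposition~\ref{prop:three}}\quad We must show that this cube
is positive. Let $E_j$ be the event that $y_\sigma(\bfe)=1$ for both words
$\sigma$ of length three that begin with $j$, and let
$\Psi_j:=\bbP(E_j\,|\,\D)$. By Stage 3,
\begin{equation}\label{eq:total}
\bbP(E)=\int\Psi_1\Psi_2\Psi_3\,\d\bbP=\int_{E_1}\Psi_2\Psi_3\,\d\bbP.
\end{equation}
Put $h':=h_{23}(e)$ and $h'':=h_{32}(e)$, and define $F_s(h):=\pi(h)(s,e)$ on
$H$. Unwinding the definition of $\iota_j^s$ shows that the indicator functions
of $E_1$, $E_2$ and $E_3$ arise in Stage 3 as the generic values of
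\begin{equation}\label{eq:events}
F_s(h')F_s(h''),\qquad(1_\Gamma\circ L^s)(Z_2)\qquad\hbox{and}\qquad
(1_\Gamma\circ R^s)(Z_3)
\end{equation}
respectively.

\quad\textbf{Step 1}\quad We first use satedness to identify $\Psi_2$ and
$\Psi_3$. If $V$ is a bounded $L$-invariant function on $\bfT_\bfH$ and
$W\in C(H)$, then
\[\int V(Z_2)W(h')\,\d\bbP=\sfM_s\int V\cdot(W\circ L^s)=\int VW.\]
Hence the assignment $VW\mapsto V(Z_2)W(h')$ extends to a linear isometry
$u\mapsto u^\sharp$ from $L^2(\I_L\vee\calH)$ into $L^2(\bbP)$. In the same way,
$VW\mapsto V(Z_3)W(h'')$ for $R$-invariant $V$ extends to an isometry
$u\mapsto u^\flat$ on $L^2(\I_R\vee\calH)$.

Consider a test function
\[\Theta=V(Z_2)\,w(y_2,y_{21})\,W(h_{23}),\]
where now $V$ is any bounded function and $w$, $W$ are continuous. Put
\[w_s:=w(\iota_2^s1_A,\iota_2^sx),\qquad W_s:=W\big((L^{sf}h)_f\big).\]
As functions on $\bfT_\bfH$, each $w_s$ is $L$-invariant and each $W_s$ is
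$\calH$-measurable. By~(\ref{eq:events}) and Corollary~\ref{cor:unif},
\[\int_{E_2}\Theta\,\d\bbP=\sfM_s\int(1_\Gamma\circ L^s)Vw_sW_s
=\sfM_s\int(K\circ L^s)Vw_sW_s=\int K^\sharp\Theta\,\d\bbP.\]
For the last equality, observe that it holds by~(\ref{eq:generic}) when $K$ is
replaced with the product of a bounded $L$-invariant function and a member of
$C(H)$. Such products span a dense subspace of $L^2(\I_L\vee\calH)$, and both
sides are continuous on that space.

Both $\Psi_2$ and $K^\sharp$ are functions of $(Z_2,y_2,Y_2)$, so they are
equal. The same argument for the letter $3$, with $R$ in place of $L$, gives
\begin{equation}\label{eq:psi}
\Psi_2=K^\sharp\qquad\hbox{and}\qquad\Psi_3=(K')^\flat.
\end{equation}

\quad\textbf{Step 2}\quad Next we integrate out $y_{21}$ and $y_{31}$. Let $P$
and $P'$ be the conditional expectations onto the $L$-invariant and
$R$-invariant functions on $\bfH$. Apply Lemma~\ref{lem:wm} on $X\times H$,
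with $L$ acting on the second coordinate only. The functions $w_s$ of Step 1,
and all functions of $y_1$, are invariant under this action. It follows that
\[\sfE\big(W(h')\,\big|\,\hbox{Stage 1},\ y_{21}\big)=(PW)(h_3)\]
for continuous $W$, and hence for all bounded $W$. Similarly,
\[\sfE\big(W(h'')\,\big|\,\hbox{Stage 1},\ y_{31}\big)=(P'W)(h_2).\]
Combining these with the independence built into Stage 2, we find that:
\begin{itemize}
\item[(a)] given Stage 1, the five variables $y_{21}$, $h'$, $y_{31}$, $h''$
and $Y_1$ are independent;
\item[(b)] the pairs $(h_3,h')$ and $(h_2,h'')$ are independent, and their laws
are the relative squares of $\bfH$ over $\I_L$ and over $\I_R$ respectively.
\end{itemize}

By~(\ref{eq:events}), the tuple $(y_1,Y_1,1_{E_1})$ is a generic value over
$Z_1$ of maps that depend only on $(h_2,h_3,h',h'')$. By (G1), $\Psi_1$ is
therefore a function of Stage 1, $Y_1$, $h'$ and $h''$.

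For a function $V$ on $\bfT_\bfH$, let $\bar V$ be its conditional expectation
given $(x,h,p)$. Let $V,V'$ be bounded functions on $\bfT_\bfH$ and $W,W'$
bounded functions on $H$. Then (a) gives
\begin{multline}\label{eq:out}
\int_{E_1}V(Z_2)W(h')\,V'(Z_3)W'(h'')\,\d\bbP\\
=\int_{E_1}\bar V(y_1,h_3,y_{13})W(h')\,\bar V'(y_1,h_2,y_{12})W'(h'')\,\d\bbP.
\end{multline}

\quad\textbf{Step 3}\quad To evaluate this integral we use an auxiliary space.
The uniformly bounded families $(u_s)_{s\in G}$ of members of $L^\infty(\bfH)$
form a commutative algebra, with the state $(u_s)_s\mapsto\sfM_s\int u_s$. By
Gelfand duality and the Riesz representation theorem, they are the continuous
functions on a compact probability space $\Omega$. This space need not be
metrizable, but we use only elementary facts about conditional expectations on
it. The actions $L$ and $R$ are applied to each $u_s$ separately, and they
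preserve the measure on $\Omega$.

We need four $\sigma$-algebras on $\Omega$. Let $\calH$ be generated by the
families that do not depend on $s$. Let $\calS$, $\J$ and $\J'$ be generated by
the families in which every $u_s$ is respectively constant, $L$-invariant and
$R$-invariant. The conditional expectations onto these last three send
$(u_s)_s$ to $(\int u_s)_s$, $(Pu_s)_s$ and $(P'u_s)_s$.

A continuous function $V$ of $(x,h,p)$ defines the family
\[V_s(h):=V\big(\iota_1^s1_A,\ h,\ \iota_1^s\pi(h)\big).\]
This map respects products and both actions. It also preserves integrals, by
the definition of $\bfT$. It thus identifies the factor of $\bfT_\bfH$
generated by $(x,h,p)$ with a factor of $\Omega$. Under this identification the
function $p(\bfe)$ becomes $F:=(F_s)_s$.

If $\bar V$ and $\bar V'$ are continuous, then~(\ref{eq:generic}),
(\ref{eq:events}) and (b) show that the right-hand side of~(\ref{eq:out})
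equals
\[\sfM_s\Big(\int_H(P\bar V_s)\,WF_s\Big)\Big(\int_H(P'\bar V'_s)\,W'F_s\Big).\]
In terms of $\Omega$, this is
\begin{equation}\label{eq:omega}
\int_\Omega\sfE\big(F\,W\,\sfE(\bar V\,|\,\J)\,\big|\,\calS\big)\cdot
\sfE\big(F\,W'\,\sfE(\bar V'\,|\,\J')\,\big|\,\calS\big).
\end{equation}
By approximation in $L^2$, the right-hand side of~(\ref{eq:out})
equals~(\ref{eq:omega}) for all bounded $\bar V$ and $\bar V'$.

Now suppose that $V$ is $L$-invariant, so that $\bar V$ is too. Let $J$ be
bounded and $\J$-measurable, and let $W_0\in L^\infty(\bfH)$. The function
$PW_0$ is $\J$-measurable, and it is an $L^2$-limit of convex combinations of
$L$-translates of $W_0$. Since $\bar VJ$ and $\sfE(\bar V\,|\,\J)J$ are both
$L$-invariant, it follows that
\[\int\bar VJW_0=\int\bar VJ\,PW_0=\int\sfE(\bar V\,|\,\J)J\,PW_0
=\int\sfE(\bar V\,|\,\J)JW_0.\]
Therefore $\sfE(\bar V\,|\,\J\vee\calH)=\sfE(\bar V\,|\,\J)$, and so
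\[W\,\sfE(\bar V\,|\,\J)=\sfE\big(\overline{VW}\,\big|\,\J\vee\calH\big).\]
The corresponding identity holds for $R$-invariant $V'$, with $\J'$ in place of
$\J$.

Substituting these into~(\ref{eq:omega}), we have proved that
\begin{equation}\label{eq:final}
\int_{E_1}u^\sharp v^\flat\,\d\bbP
=\int_\Omega\sfE\big(F\,\sfE(\bar u\,|\,\J\vee\calH)\,\big|\,\calS\big)\cdot
\sfE\big(F\,\sfE(\bar v\,|\,\J'\vee\calH)\,\big|\,\calS\big)
\end{equation}
when $u=VW$ and $v=V'W'$, with $V$ being $L$-invariant, $V'$ being
$R$-invariant and $W,W'\in C(H)$. Both sides are bounded bilinear forms on
$L^2(\I_L\vee\calH)\times L^2(\I_R\vee\calH)$. Hence~(\ref{eq:final}) holds on
the whole of that space.

\quad\textbf{Step 4}\quad Take $u=K$ and $v=K'$. By~(\ref{eq:total})
and~(\ref{eq:psi}), the left-hand side of~(\ref{eq:final}) is $\bbP(E)$. Let
\[\Lambda:=\{\overline{1_\Gamma}>0\}\subseteq\Omega.\]
This set has positive measure by~(\ref{eq:two}). We also have $F=1$ almost
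everywhere on $\Lambda$, because $1_\Gamma\leq p(\bfe)$.

The function $K$ is a conditional expectation of $1_\Gamma$, so it is
nonnegative and is strictly positive almost everywhere on $\Gamma$. Hence
$\bar K>0$ almost everywhere on $\Lambda$. The same then holds in turn for
$\sfE(\bar K\,|\,\J\vee\calH)$, for its product with $F$, and for the
conditional expectation of that product onto $\calS$. The same reasoning
applies to $K'$. So both factors on the right of~(\ref{eq:final}) are
nonnegative, and both are strictly positive almost everywhere on $\Lambda$.
Therefore $\bbP(E)>0$. \qed

\textbf{Remark}\quad Satedness is used only in Step 1, but the later steps
depend on it. A priori $\Psi_2$ could depend on the whole of $h_{23}$. That
array records the joint behaviour of the points $L^{sf}h_3$ for $f\in G$, which
is exactly the non-commuting recurrence problem described in the Introduction.
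Corollary~\ref{cor:unif} shows that, over a sated extension, only the single
entry $h'$ matters. The law of that entry is given by Lemma~\ref{lem:wm}. \fin

\section{Further questions}

Two separate obstacles lie between Theorem~\ref{thm:main} and a complete answer
to Question~\ref{q:main}.

The first is the bound on $k$. Proposition~\ref{prop:double} holds in every
dimension. For minimally almost periodic groups it would therefore be enough to
construct positive random cubes of all dimensions. In our proof, the letters
$2$ and $3$ are in effect obtained by splitting the second letter of $\bfT$,
and only one other letter has to be accommodated. With more letters, the
conditional probabilities that replace $\Psi_2$ and $\Psi_3$ depend on several
partial copies of the smaller cube at once. The final appeal to positivity of
conditional expectations would then presumably have to give way to a hypergraph
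removal argument, with a stronger form of satedness to support it. We have not
carried this out.

The second obstacle is the hypothesis on $G$. In general the invariant
$\sigma$-algebra in Lemma~\ref{lem:wm} must be replaced with a relative
Kronecker factor. Each newly chosen element must then be compatible with
finite-dimensional representations that depend on the elements chosen before
it. For Abelian groups this is achieved in~\cite{LiSu} by following the supports
of suitable measures on Kronecker factors. It would be interesting to know
whether that method can be combined with the one used here.

\parskip 0pt

\end{document}
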